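\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Rr}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\LD}{\Lambda_D}
\newcommand{\ls}{\lesssim}
\newcommand{\av}{\operatorname{av}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\tl}{\mathfrak t}

\title{A Wiener criterion for critical SQG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the critical dissipative SQG equation, with the square root of the Dirichlet Laplacian, in an arbitrary bounded planar domain. For bounded data of any size and sign we construct global solutions which vanish continuously at every boundary point that is regular for the Laplacian. At every other boundary point some solution fails to vanish. The proof rests on an a priori estimate in terms of the Wiener integral, with constants independent of the domain.
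\end{abstract}
\maketitle

\section{Introduction}

The surface quasigeostrophic equation (SQG) describes the transport of temperature in a rapidly rotating stratified fluid (\cite{held}), and it is a standard model for singularity formation in incompressible flow (\cite{cmt}). With dissipation of order one the equation is critical. In the absence of boundaries its solutions are then globally smooth (\cite{caf}, \cite{knv}, \cite{cv}). In a bounded domain $\Omega\subset\Rr^2$ the critical equation reads
\begin{equation}\label{sqg}
\pa_t\theta+u\cdot\na\theta+\LD\theta=0,\qquad u=\na^\perp\psi,\qquad \psi=\LD^{-1}\theta,
\end{equation}
where $\LD$ is the square root of the Dirichlet Laplacian.

The study of \eqref{sqg} was begun by Constantin and Ignatova, who obtained weak solutions and interior Lipschitz bounds (\cite{ci1}, \cite{ci2}, see also \cite{ig}). In \cite{ci3} they showed that H\"older regularity up to the boundary is governed by the vanishing of $\theta$ there, measured against the first Dirichlet eigenfunction $w_1$. Stokols and Vasseur proved H\"older continuity up to a $C^{2,\beta}$ boundary (\cite{sv}). Constantin, Ignatova and Nguyen proved global regularity in smooth domains (\cite{cin}). We use the following case of their theorem.

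\begin{prop}[\cite{cin}]\label{smooth}
If $\Omega$ is smooth and $\theta_0\in C_c^\infty(\Omega)$, then \eqref{sqg} has a unique global solution in $L^\infty_{loc}([0,\infty);H_0^1\cap H^3(\Omega))$.
\end{prop}

We call solutions in this class \emph{classical}. They are $C^1$ in space-time and $C^{1,\alpha}$ in space, and their $L^\infty$ norm does not increase.

All these works use the smoothness of $\pa\Omega$, through pointwise heat kernel bounds, Littlewood--Paley theory or flattening of the boundary. Here we determine exactly which property of the boundary forces $\theta$ to vanish. Let
\[
\gamma(x,r)=\inf\Big\{\int|\na\zeta|^2:\ \zeta\in C_c^\infty(B_{2r}(x)),\ \zeta\ge1\text{ on }\overline{B_r(x)}\setminus\Omega\Big\}.
\]
By Wiener's theorem (\cite{wie}, \cite{ag}), a point $\xi\in\pa\Omega$ is regular for the Laplacian if and only if $\int_0^1\gamma(\xi,r)\,dr/r=\infty$. There are analogues for nonlocal elliptic equations with exterior data and no drift (\cite{bj}, \cite{kll}).

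Two obstacles appear for \eqref{sqg}. First, the velocity is supercritical near a rough boundary. It blows up like a power of the distance at a reentrant corner, and it is even more singular near small holes. Divergence-free drifts with this scaling can destroy continuity in linear equations (\cite{svz}). Second, a uniform drift of size $V$ divides the absorption by the boundary at each scale by $V$. The Wiener integral may diverge arbitrarily slowly, so even the logarithmic growth which is typical of Riesz transforms of bounded functions is too much.

The equation is invariant under dilations of space-time, and we assume $\operatorname{diam}\Omega\le1$. We set
\[
h=\LD^{-1}1,\qquad W(x)=\int_{\min(h(x),1)}^1\gamma(x,r)\,\frac{dr}{r}.
\]
Our main estimate is the following.

\begin{thm}\label{apriori}
For any $A,\varepsilon,\delta>0$ there is a number $W_0=W_0(A,\varepsilon,\delta)$ with the following property. Let $\theta$ be a classical solution with $|\theta|\le A$ in any smooth domain of diameter at most one. Assume that $t_0\ge\delta$, or that $|\theta(\cdot,0)|\le\varepsilon/2$ in $B_\delta(x_0)$. Then
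\[
W(x_0)\ge W_0\quad\Longrightarrow\quad|\theta(x_0,t_0)|<\varepsilon .
\]
\end{thm}

Now let $\Omega$ be any bounded domain, that is, any bounded connected open set. A \emph{limit solution} with datum $\theta_0$ is a locally uniform limit in $\Omega\times(0,\infty)$ of uniformly bounded classical solutions $\theta_n$ in smooth domains $\Omega_n\uparrow\Omega$, with $\theta_n(0)\to\theta_0$ in $L^2$.

\begin{thm}\label{wiener}
Let $\Omega\subset\Rr^2$ be a bounded domain.
\begin{enumerate}
\item[(i)] Every $\theta_0\in L^\infty(\Omega)$ is the datum of a limit solution. Limit solutions are global weak solutions of \eqref{sqg}, locally H\"older continuous in $x$ for $t>0$.
\item[(ii)] Let $\xi\in\pa\Omega$. Every limit solution satisfies
\begin{equation}\label{van}
\lim_{x\to\xi}\ \sup_{t\ge\delta}|\theta(x,t)|=0\qquad\text{for all }\delta>0
\end{equation}
if and only if $\int_0^1\gamma(\xi,r)\,dr/r=\infty$.
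\item[(iii)] If all points of $\pa\Omega$ are regular and $\theta_0\in C(\overline\Omega)$ vanishes on $\pa\Omega$, then there is a limit solution in $C(\overline\Omega\times[0,\infty))$ with datum $\theta_0$ which vanishes on $\pa\Omega$.
\end{enumerate}
\end{thm}

By Kellogg's theorem, \eqref{van} therefore holds outside a fixed set of capacity zero in every domain. No capacity density condition is involved. For instance, remove from a disc its center and the closed discs of radii $2^{-j}e^{-j}$ centered at $(2^{-j},0)$, for $j$ large. Then (iii) applies, although $\gamma(0,r)\to0$. A uniform H\"older rate of vanishing is impossible, because $e^{-t\sqrt{\lambda_1}}w_1$ solves \eqref{sqg}, where $\lambda_1$ is the first eigenvalue. We do not prove uniqueness of limit solutions in rough domains.

We describe the proof of Theorem \ref{apriori}. At each dyadic scale $r$ around $x_0$ we consider the two speeds $r^{-1}\sup_{B_r}\psi^\pm$. The monotonicity formula of Alt, Caffarelli and Friedman (\cite{acf}) bounds their product by a number $Z$. From one scale to the next, $Z$ grows by the larger speed times the sum of the oscillation of $\theta$ and the capacity of the complement.

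If both speeds are at most of order $\sqrt Z$, then the same oscillation and capacity lower the supremum of $\theta$, by an amount proportional to the increment of $\log Z$. If one speed is much larger, then $\psi$ has essentially one sign. We then use a barrier which depends on $\psi$, and on which the fast part of the flow does not act. This costs a factor $\log Z$. Since the supremum of $\theta$ can drop only by a bounded total amount, $\log\log Z$ is bounded. On the other hand, $Z$ dominates the Wiener sum.

Three ideas come from earlier work. The absorption of singular integrals by the dissipation at a point of contact is in the spirit of the nonlinear maximum principle of \cite{cv}. Our first barrier is modeled on the point estimates of \cite{sil}. The comparison of $\theta$ with a weight vanishing at the boundary is taken from \cite{ci3}.

The paper is organized as follows. Section \ref{prel} collects facts valid in all planar domains. Section \ref{point} contains pointwise bounds for the velocity and the nonlinear term. In Section \ref{dyad} we estimate the stream function across scales, and in Section \ref{unbal} its time derivative where it is nearly of one sign. Theorem \ref{apriori} is proved in Section \ref{bar} and Theorem \ref{wiener} in Section \ref{rough}.

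\section{Preliminaries}\label{prel}

In Sections \ref{prel}--\ref{bar}, $\Omega$ is smooth, $\operatorname{diam}\Omega\le1$, and $\theta$ is a classical solution with $|\theta|\le A$, $A\ge1$. The constants $c$, $C$ and those implied by $\ls$ depend only on $A$. Functions on $\Omega$ are extended by zero, and $\av_B$ denotes the mean over $B$. We let $X_t$ be the Brownian motion generated by $\D$ and $\sigma$ its exit time from $\Omega$. Standard potential theory is used as in \cite{ag}, \cite{ps}.

With $\D$ the Dirichlet Laplacian, we put
\[
T_R=(1-R^2\D)^{-1},\qquad P_R=T_R^4,\qquad k_R(x)=1-T_R1(x)=\E_xe^{-\sigma/R^2}.
\]
Thus $k_R=1$ outside $\Omega$, and $k_R$ increases with $R$. The kernel $T_R(x,y)$ is nonnegative and is dominated by the whole space kernel $T_R^0(x-y)$. Writing powers of $T_R$ in terms of the heat kernel, we have
\begin{equation}\label{ker}
R^2\D T_R=T_R-1,\qquad T_R^n(x,y)\ls\min\big\{T_{2R}(x,y),\,R^{-2}e^{-|x-y|/2R}\big\}\quad(2\le n\le5).
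\end{equation}
Moreover $R^2P_R(x,y)<1$, and $\|T_R\|_{L^\infty\to L^\infty}\ls R^{-2}$ for $R\ge1$. By functional calculus, with $c_*=32/5\pi$,
\begin{equation}\label{rep}
\LD^{-1}=\frac2\pi\int_0^\infty T_R\,dR=c_*\int_0^\infty P_R\,dR,\qquad \LD=\frac2\pi\int_0^\infty(1-T_R)\frac{dR}{R^2}.
\end{equation}
Splitting the last integral at $R$ shows that $\|\LD T_R\|_{L^\infty\to L^\infty}\ls R^{-1}$. The same formula gives
\[
\LD f(x)=\kappa(x)f(x)+\pv\!\int J(x,y)(f(x)-f(y))\,dy,
\]
where $J=\frac2\pi\int T_R(x,y)R^{-2}dR$ and
\begin{equation}\label{kap}
\kappa=\frac2\pi\int_0^\infty k_R\frac{dR}{R^2}\gtrsim\frac{k_R}R,\qquad 0\le J\le J_0=\frac1{2\pi|x-y|^3},\qquad\int_{\Rr^2}(J_0-J)\,dy=\kappa(x).
\end{equation}
The function $k_R$ is the $T^0_R$-potential of the positive measure $1_{\Omega^c}\,dy+R^2|\pa_nk_R|\,dS$. It also dominates the equilibrium potential of $\overline{B_R(z)}\setminus\Omega$ for $1-R^2\D$. Hence
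\begin{equation}\label{cap}
\gamma(z,R)+\av_{B_R(z)}k_R\ls k_R(x)\qquad\text{for }x\in B_R(z).
\end{equation}

We say that $w$ is \emph{$M$-regular} in a ball $B$ of radius $R$ if it vanishes outside $\Omega$, is $C^1$ up to $\pa\Omega$ inside $B$, and satisfies $|w|+R^2|\D w|\le M$ in $\Omega\cap B$. By Caccioppoli's inequality, $\|\na w\|_{L^2}\ls M$ on the concentric ball of half the radius.

\begin{lemma}\label{holes}
Let $w$ be $M$-regular in $B_{4R}(z)$, and let $\nu$ be the part of the distribution $\D w$ carried by $\pa\Omega$. Then $|\nu|(B_s(z))\ls M\gamma(z,s)$ for $s\le2R$. In $B_R(z)$ we have $w=w'+w''$ with
\[
|\na w'|\ls M/R,\qquad\|\na w''\|_{L^2}^2\ls M^2\gamma(z,2R).
\]
If $z\in\Omega$, then $|\na w(z)|\ls M(R^{-1}+\kappa(z))$.
\end{lemma}

\noindent{\bf Proof.}
Let $0\le\zeta\le1$ be a test function for $\gamma(z,s)$. Testing the equation with $\zeta^2w$ and using Poincar\'e's inequality gives $\|\zeta\na w\|_{L^2}\ls M\|\na\zeta\|_{L^2}$. Testing Kato's inequality $\D|w|\ge|\nu|-MR^{-2}$ with $\zeta^2$ then gives the bound for $\nu$.

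Let $w''\in H_0^1(B_{2R}(z))$ solve $\D w''=\nu$. The function $w'=w-w''$ has boundary values $O(M)$ and Laplacian $O(MR^{-2})$. So $|w'|+|w''|\ls M$, the bound for $\na w'$ follows, and $\|\na w''\|_{L^2}^2\ls M|\nu|(B_{2R}(z))$. Finally, by \eqref{cap} and \eqref{kap},
\begin{equation}\label{dini}
|\na w''(z)|\ls\int_{B_{2R}(z)}\frac{d|\nu|(y)}{|y-z|}\ls M\int_0^\infty k_s(z)\frac{ds}{s^2}\ls M\kappa(z).\qed
\end{equation}

Let $Q_R=\int_0^RP_s\,ds$. Then
\begin{equation}\label{loc2}
\|\na Q_Rf\|_{L^2(B_R(z))}\ls\|e^{-c|y-z|/R}f\|_{L^2}.
\end{equation}
Indeed, for the part of $f$ in $B_{3R}(z)$ this follows from the boundedness of $\LD Q_R$ in $L^2$. For the rest it follows from \eqref{ker} and Caccioppoli's inequality. We define the coarse stream function
\[
\psi_R=c_*\int_0^\infty P_{\max(s,R)}\theta\,ds=\psi-c_*(Q_R-RP_R)\theta .
\]
By \eqref{ker} and \eqref{loc2},
\begin{equation}\label{coarse}
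|\psi-\psi_R|\ls\int_0^RT_s1\,ds\le R,\qquad|\D\psi_R|\ls\frac1R,\qquad\|\na(\psi-\psi_R)\|_{L^2(B_R(z))}\ls R .
\end{equation}

The next lemma is a Harnack inequality which is specific to the plane.

\begin{lemma}\label{harn}
There is an absolute constant $c_0\le1/4$ such that, if $x\in\Omega$ and $\rho\kappa(x)\le c_0$, then
\begin{gather}
\sup_{B_{4\rho}(x)}|\psi|\ls T_\rho|\psi|(x)+\rho,\label{h1}\\
T_R(x,y)+P_R(x,y)\ls e^{-c\rho/R}\,T_{2\rho}(x,y)\qquad\text{for }R\le\rho\le|y-x|.\label{h2}
\end{gather}
\end{lemma}

\noindent{\bf Proof.}
Let $f$ be the $T_\rho$-potential of a positive measure. Suppose that $f\ge M>0$ on a continuum $\Gamma\subset\overline{B_{8\rho}(x)}$ of diameter at least $\rho/4$. Such a continuum has capacity bounded below, so its hitting time satisfies $\E_xe^{-\sigma_\Gamma/\rho^2}\ge c_1$ with $c_1$ absolute. By optional stopping,
\[
f(x)\ge M\,\E_x\big[e^{-\sigma_\Gamma/\rho^2};\,\sigma_\Gamma<\sigma\big]\ge M(c_1-k_\rho(x))\ge c_1M/2
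\]
if $c_0$ is small.

The function $|\psi_\rho|+C|y-x|^2/\rho$ is subharmonic in the plane. By the maximum principle, $|\psi_\rho|\ge\sup_{B_{4\rho}(x)}|\psi|-C\rho$ on a continuum joining $B_{4\rho}(x)$ to $\pa B_{8\rho}(x)$. Since $|\psi_\rho|\le T_\rho(|\psi|+C\rho)$, we obtain \eqref{h1}.

Next, $f=\rho^2T_\rho(\cdot,y)$ is subharmonic in $B_\rho(x)$, so the same argument gives $\sup_{B_{\rho/2}(x)}f\ls f(x)$. The function $g=R^2T_R(\cdot,y)\le f$ satisfies $\D g\ge R^{-2}g$ in this ball. Hence $g(x)\ls e^{-c\rho/R}f(x)$. Together with \eqref{ker} this proves \eqref{h2}. \qed

\section{Pointwise bounds for the velocity and the nonlinear term}\label{point}

In this section the time is fixed, $x\in\Omega$, and $B=B_\rho(x)$.

\begin{prop}\label{vel}
Let $\rho\ls\eta$, $\rho\kappa(x)\le c_0$, and $|\psi|\ls\eta$ in $B_{4\rho}(x)$. Then
\begin{gather}
\int_B\frac{|\na\psi|^2}{|y-x|}\,dy+\int_B\frac{|\psi(y)-\psi(x)|^2}{|y-x|^3}\,dy\ls\frac{\eta^2}\rho,\label{en}\\
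|u(x)|\ls\frac\eta\rho+\int_{\Omega\cap B}\frac{|\theta(y)-\theta(x)|}{|y-x|^2}\,dy.\label{ub}
\end{gather}
\end{prop}

\noindent{\bf Proof.}
For $s\le\rho$ the function $\psi_s$ is $C\eta$-regular in $B_{4s}(x)$. Let $H$ be harmonic in $B_s(x)$ and equal to $\psi_s$ on the boundary circle. Test $\D(\psi_s-H)$ with $\psi_s-H$. By Lemma \ref{holes} and \eqref{coarse},
\[
\|\na(\psi_s-H)\|_{L^2(B_s(x))}\ls s+\eta\sqrt{k_s(x)}.
\]
The $L^2$ norm of $\na H$ on $B_{s/2}(x)$ is at most half of that on $B_s(x)$, and $H$ minimizes the energy. Hence $d(s)=\|\na\psi\|_{L^2(B_s(x))}$ satisfies
\[
d(s/2)\le\tfrac12d(s)+C\big(s+\eta\sqrt{k_s(x)}\big),\qquad d(\rho)\ls\eta .
\]
Summing over $s=2^{-i}\rho$ gives $\sum d(s)^2/s\ls\eta^2(\rho^{-1}+\kappa(x))$. This bounds the first term of \eqref{en}. Hardy's inequality along rays bounds the second.

For \eqref{ub} we write $\theta=\theta(x)+\vartheta$ in $\Omega$, so that
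\[
\psi=\big(\psi_\rho-c_*\rho P_\rho\theta\big)+c_*Q_\rho\vartheta+c_*\theta(x)Q_\rho1 .
\]
By Lemma \ref{holes}, the first term has gradient $O(\eta/\rho)$ at $x$. The same lemma and $\kappa(x)\le1/s$ give
\[
|\na P_s\vartheta(x)|\ls s^{-3}\int_\Omega e^{-|y-x|/2s}|\vartheta(y)|\,dy .
\]
The integral of this over $s\le\rho$ is bounded by the right side of \eqref{ub}.

By \eqref{rep}, $c_*Q_\rho1$ differs from $\frac2\pi\int_0^\rho T_s1\,ds$ by a function which is $C\rho$-regular in $B_{4\rho}(x)$. So it suffices to show that $|\na k_s(x)|\ls\kappa(x)$. We have
\[
|\na T_s^0(y)|\ls s^{-1}T_s^0(y)+1_{|y|<s}\,s^{-2}|y|^{-1},
\]
and we integrate this against the measure of which $k_s$ is the potential. The first term gives $k_s(x)/s$. In the second term, the surface part is bounded by \eqref{dini} applied to $T_s1$, and the volume part by $\int_{\Omega^c}|y-x|^{-3}dy$. All three are $O(\kappa(x))$. \qed

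\medskip
Since $u\cdot\na F(\psi)=0$ for every $F\in C^1(\Rr)$, we have, with $p=P_R(x,\cdot)$,
\begin{equation}\label{ibp}
P_R(u\cdot\na\theta)(x)=-\int_\Omega(\theta-F(\psi))\,u\cdot\na p\,dy .
\end{equation}
The following entropy estimate bounds this expression by values of $\psi$ as seen from $x$, with only a logarithmic dependence on the size of $\psi$ elsewhere.

\begin{lemma}\label{ent}
Assume that $|\psi(y)|+R\ls L(1+|y-x|/R)$ for all $y$. Let
\[
q=(1-R^2\D)\psi_R,\qquad a_\alpha=\int_\Omega|q|\min(p,\alpha R^{-2})\,dy,\qquad\Theta(a)=a\log(2+L/a).
\]
Then, for $0<\alpha\le1$,
\begin{equation}\label{ent1}
R^2\int_{\{R^2p<\alpha\}}|\na p||\na\psi_R|\,dy\ls\big(\Theta(a_1)\Theta(a_\alpha)\big)^{1/2}.
\end{equation}
In particular, with $a(R)=T_{2R}|\psi_R|(x)+R\,T_R1(x)$,
\begin{equation}\label{ent2}
|P_R(u\cdot\na\theta)(x)|\ls R^{-1}+R^{-2}\Theta(a(R)).
\end{equation}
\end{lemma}

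\noindent{\bf Proof.}
The function $\Theta$ is increasing and $\psi_R=T_Rq^+-T_Rq^-$. So we may replace $\psi_R$ by $f=T_Rq$ with $0\le q\ls L(1+|y-x|/R)$. Let $\mathcal L=1-R^2\D$. Then
\[
\mathcal L\big(f\log(f/L)\big)=q\log(f/L)+q-f-R^2|\na f|^2/f .
\]
We integrate against $p$. The function $\mathcal Lp=T_R^3(x,\cdot)$ is nonnegative and has mass at most one, and $\int f\mathcal Lp=\int qp=a_1$. Also $\int pqf\ls L^2$. Jensen's inequality therefore gives
\[
R^2\int_\Omega p\frac{|\na f|^2}f\le\int pq\big(1+\log(1+f/L)\big)+\int f\log(L/f)\,\mathcal Lp\ls\Theta(a_1).
\]
Next let $\Gamma=R^2p$ and $\Gamma_\alpha=\min(\Gamma,\alpha)$. Define $\Phi(s)=s\log(e\alpha/s)$ for $s\le\alpha$, and $\Phi(s)=\alpha$ for $s\ge\alpha$. Since $\mathcal L\Gamma\ge0$, $\Phi'\ge0$ and $\Phi\ge s\Phi'$, we have
\[
\mathcal L\Phi(\Gamma)\ge R^2\,1_{\Gamma<\alpha}|\na\Gamma|^2/\Gamma .
\]
We integrate against $f$ and apply Jensen's inequality, using $R^{-2}\int q\Gamma^{1/2}\ls L$:
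\[
R^2\int_{\{\Gamma<\alpha\}}f\frac{|\na p|^2}p\le R^{-2}\int q\,\Gamma_\alpha\big(1+2\log\Gamma_\alpha^{-1/2}\big)\ls\Theta(a_\alpha).
\]
The integrations by parts produce no boundary terms, because $f$ and $p$ vanish linearly on $\pa\Omega$. The Cauchy--Schwarz inequality now gives \eqref{ent1}.

For \eqref{ent2} we use \eqref{ibp} with $F=0$, and \eqref{ent1} with $\alpha=1$. Since $|q|\le|\psi_R|+CR$, we have $a_1\ls a(R)$. The contribution of $\psi-\psi_R$ is estimated on balls of radius $R$, by \eqref{coarse} and
\begin{equation}\label{gp}
\|\na p\|_{L^2(B_R(z))}\ls R^{-2}e^{-|z-x|/2R}.\qed
\end{equation}

\begin{prop}\label{high}
In addition to the assumptions of Proposition \ref{vel}, let $T_{2\rho}|\psi|(x)\ls\eta$ and $|\psi(y)|+\rho\ls L(1+|y-x|/\rho)$. Assume that for some $F\in C^1(\Rr)$ with $|F|\ls1$,
\begin{equation}\label{flat}
\int_{\Omega\cap B}\frac{|\theta-F(\psi)|^2}{|y-x|^3}\,dy\ls\frac1\rho .
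\end{equation}
Then
\[
\Big|\int_0^\rho P_R(u\cdot\na\theta)(x)\,dR\Big|\ls\frac\eta\rho\log\Big(2+\frac L\eta\Big).
\]
\end{prop}

\noindent{\bf Proof.}
We split the integral \eqref{ibp} at $\pa B$. Outside $B$ we have $R^2p<\alpha:=\min(1,Ce^{-\rho/2R})$. By \eqref{h2} and the bound for $\psi$ in $B$, we have $a_1\ls\eta$ and $a_\alpha\ls e^{-c\rho/R}\eta$. Thus \eqref{ent1}, \eqref{coarse} and \eqref{gp} give
\[
\int_{B^c}|\na p||\na\psi|\ls e^{-c\rho/R}\big(R^{-1}+R^{-2}\Theta(\eta)\big).
\]
The integral of this over $R\le\rho$ has the required size.

Inside $B$ we first integrate in $R$. Let $G$ be the kernel of $\LD^{-1}$ with pole $x$. Then $c_*\int_0^\rho p\,dR=G-G^>$, where $\|\na G^>\|_{L^2}\ls1/\rho$ by \eqref{gp}. So $G^>$ contributes $O(\eta/\rho)$. Write $G=G_0-G_1$ in $\Rr^2$, with $G_0=1/(2\pi|y-x|)$. By the Cauchy--Schwarz inequality, \eqref{en} and \eqref{flat}, it remains to prove that
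\begin{equation}\label{g1}
\int|y-x||\na G_1|^2\,dy\ls\kappa(x).
\end{equation}
We have $0\le G_1\le G_0$ and
\[
G_1(y)=\frac2\pi\int_0^\infty\E_x\big[e^{-\sigma/R^2}T_R^0(X_\sigma-y)\big]\,dR .
\]
Hence $-\D G_1$ is bounded above by a positive measure of mass $\kappa(x)$. In the space $L^2(dy/|y-x|)$ every translate of $T_R^0$ has norm $O(R^{-3/2})$. So the norm of $G_1$ in this space is at most
\[
C\int_0^\infty\min(1,R\kappa(x))R^{-3/2}\,dR\ls\sqrt{\kappa(x)}.
\]
Now \eqref{g1} follows from $|y-x|G_1\le1$ and the identity
\[
\int|y-x||\na G_1|^2=\int|y-x|G_1(-\D G_1)+\frac12\int\frac{G_1^2}{|y-x|}.\qed
\]

\section{Bounds for the stream function across scales}\label{dyad}

From now on the origin is a point of $\Omega$ and $B_R=B_R(0)$, so that $\Omega\subset B_1$. For dyadic $R\in2^{\mathbb Z}$ and at a given time we set
\[
M^\pm(R)=\sup_{B_R}\psi^\pm,\qquad v(R)=1+\frac1R\sup_{B_R}|\psi|,\qquad o(R)=\inf_{|m|\le A}\av_{B_R}|\theta-m|+\av_{B_R}k_R .
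\]
We also use the envelopes
\[
\hat v(R)=\sup_{R'\ge R}(R/R')^{1/2}v(R'),\qquad\hat o(R)=\sup_{R'\ge R}(R/R')^{1/2}o(R'),
\]
and the sum
\[
S(r)=1+\sum_{r\le R\le1}\hat o(R)\hat v(R),
\]
where $R$ and $R'$ are dyadic. The function $Rv(R)$ is nondecreasing. We have $\hat v(R/2)\le2\hat v(R)$, $\hat o(R/2)\le4\hat o(R)$ and $\hat o\le A+1$, and $v(R)\ls1$ for $R\ge1$.

\begin{lemma}\label{osc}
Let $R\le s\le2R$ and $n\in\{3,4\}$. Up to a factor $(1+|y|/R)^C$, we have at every point $y$
\begin{equation}\label{o1}
|T_s^n(1-T_s)\theta|\ls\hat o(R),\qquad|T_s^n(u\cdot\na\theta)|+|\pa_tP_s\theta|\ls R^{-1}\hat o(R)\hat v(R).
\end{equation}
Moreover, for dyadic $r\le1$,
\begin{equation}\label{o2}
\sup_{B_r}|\pa_t\psi_r|\ls S(r).
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Let $m$ realize the infimum in $o(R)$, and write $\hat o=\hat o(R)$, $\hat v=\hat v(R)$. On a ball $B_{4R}(z)$ the means of $|\theta-m|$ and of $k_{2R}$ are $O(\hat o)$, and $|\psi|\ls R\hat v$, up to a power of $1+|z|/R$. Such powers are absorbed by the exponential decay in \eqref{ker}, and we omit them. The first bound follows from
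\[
T_s^n(1-T_s)\theta=T_s^n(1-T_s)(\theta-m)+mT_s^nk_s .
\]

For the second bound we write
\[
\psi=\big(\psi_R-c_*RP_R\theta+c_*mQ_RT_R1\big)+c_*Q_R(\theta-m+mk_R).
\]
The first term is $CR\hat v$-regular in $B_{4R}(z)$. By Lemma \ref{holes}, \eqref{cap} and \eqref{loc2}, on $B_R(z)$ the velocity is the sum of a function of size $\hat v$ and a function with $L^2$ norm $O(R\hat v\sqrt{\hat o})$. Similarly, $\na T_s^n(y,\cdot)$ is $e^{-|z-y|/4R}$ times the sum of a function of size $R^{-3}$ and a function with $L^2$ norm $O(R^{-2}\sqrt{\hat o})$. The norms of $\theta-m$ in $L^1$, $L^2$ and $L^\infty$ on this ball are $O(R^2\hat o)$, $O(R\sqrt{\hat o})$ and $O(1)$. Each of the four resulting terms in
\[
\int_{B_R(z)}|\theta-m||u||\na T_s^n(y,\cdot)|
\]
is therefore $O(R^{-1}\hat o\hat v\,e^{-|z-y|/4R})$. Summing over the balls bounds $T_s^n(u\cdot\na\theta)$.

Next, $P_s\LD\theta=-c_*\int_0^\infty\D P_sP_{s'}\theta\,ds'$. We let $\D$ act on the factor with the larger scale and use the first bound, together with $\hat o(R')\le(R'/R)^{1/2}\hat o$ for $R'\ge R$. This gives $|P_s\LD\theta|\ls\hat o/R$ and completes the proof of \eqref{o1}. For $s\ge1$, one factor $T_s$ improves both terms of $\pa_tP_s\theta$ to $O(s^{-3})$. Integration in $s$ gives \eqref{o2}. \qed

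\medskip
We recall the planar monotonicity formula of \cite{acf}. If $f_1,f_2\in H^1(B_R)$ are nonnegative and subharmonic, and $f_1f_2=0$, then $s^{-2}\|\na f_1\|_{L^2(B_s)}\|\na f_2\|_{L^2(B_s)}$ is nondecreasing in $s$. No condition at the origin is needed in the plane: if $f_i$ vanishes on a circle, then it vanishes inside that circle.

\begin{lemma}\label{acf}
Let $r\le1$ and $R\ge8r$ be dyadic. Let $w$ be $\lambda$-regular in $B_R$, with $\lambda\le rv(r)$. Then
\begin{multline*}
r^{-2}\sup_{B_r}(\psi+w)^+\sup_{B_r}(\psi+w)^-\ls R^{-2}(M^+(R)+R)(M^-(R)+R)\\
+S(r)+v(r)+\log(2+R)+\frac\lambda Rv(R)\log\frac Rr .
\end{multline*}
In particular, for all dyadic $R$,
\begin{equation}\label{prod}
(M^+(R)+R)(M^-(R)+R)\ls R^2(S(R)+v(R)).
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
All radii in this proof are dyadic. Let $\chi_s$ be a standard cutoff, equal to one on $B_s$ and supported in $B_{2s}$, and put
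\[
f=w+\psi_R+\sum_{2r\le s<R}\chi_s(\psi_s-\psi_{2s}).
\]
For $2r\le s\le R$, on $B_s$ this equals $w+\psi_s$ plus the terms of the sum with indices less than $s$. In particular $|f-\psi-w|\ls s$ on $B_s$.

By \eqref{ker}, the identity $s\pa_sP_s=-8P_s(1-T_s)$, and the first bound in \eqref{o1}, we have in $B_{4s}$
\[
|\D\psi_s|\ls\hat o(s)/s,\qquad|\psi_s-\psi_{2s}|\ls s\,\hat o(s).
\]
By Caccioppoli's inequality, $\|\na(\chi_s(\psi_s-\psi_{2s}))\|_{L^2}\ls s\,\hat o(s)$. Therefore $|\int\na f\cdot\na\varphi|\le\delta_s\|\na\varphi\|_{L^2}$ for all $\varphi\in H_0^1(\Omega\cap B_s)$, where
\[
\delta_s=C\lambda\frac{s^2}{R^2}+C\sum_{2r\le s'\le s}s'\hat o(s')\ls\lambda+s .
\]
Testing with $\chi_{s/2}^2f^\pm$ gives
\[
\|\na f^\pm\|_{L^2(B_{s/2})}\ls M^\pm(s)+s+\lambda\ls sv(s).
\]

Let $\Phi(s)=s^{-2}\|\na f^+\|_{L^2(B_s)}\|\na f^-\|_{L^2(B_s)}$. For $4r\le s\le R/2$, let $f_\pm$ minimize the Dirichlet energy in $f^\pm+H_0^1(\{\pm f>0\}\cap B_s)$. These functions are nonnegative and have product zero. They are subharmonic, because $(f_\pm-\varphi)^+$ is a competitor for every test function $\varphi\ge0$. Their energies do not exceed those of $f^\pm$, and $\|\na(f^\pm-f_\pm)\|_{L^2}\le\delta_s$. The monotonicity formula applied to $f_\pm$ gives
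\[
\Phi(s/2)\le\Phi(s)+C\delta_s\,v(2s)/s .
\]
We sum over $s$, using $sv(2s)\le Rv(R)$ for the term with $\lambda$, and $v(2s)\ls(s/s')^{1/2}\hat v(s')$ for the others. With the bound for $\Phi(R/2)$ from Caccioppoli's inequality, this shows that $\Phi(2r)$ is bounded by the right side of the lemma.

In $\Omega\cap B_{2r}$ we have $|\D f|\ls b/r^2$, where $b=r+\lambda r^2/R^2$. So $f^\pm+Cb|y|^2/r^2$ are subharmonic in $B_{2r}$. Suppose that both numbers $\sup_{B_r}f^\pm$ exceed a large multiple of $b$. Then $f^\pm$ reach half of these values on every circle of radius between $r$ and $2r$, and they also vanish somewhere on each such circle. Hence $\sup_{B_r}f^\pm\ls\|\na f^\pm\|_{L^2(B_{2r})}$. In the opposite case the product of the two suprema is $O(b\,rv(r))$. Both cases give the stated inequality, because $|f-\psi-w|\ls r$ on $B_r$.

Taking $w=0$ and outer radius $8$ gives \eqref{prod} for $R\le1$. For $R>1$ it is trivial. \qed

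\section{Bounds for the time derivative of the stream function}\label{unbal}

When $v(r)^2$ is much larger than $S(r)$, \eqref{prod} shows that $\psi$ is nearly of one sign in $B_r$. We show that at points where $\psi$ is small, the estimates then involve only the smaller of the two speeds.

\begin{prop}\label{dt}
There is a constant $N\ge4$, depending only on $A$, with the following property. Let $r\le1$ be dyadic and $Z\ge4$. Assume that at a given time
\[
S(r)\le Z,\qquad v(R)\le2Z\ \text{ for dyadic }R\ge r,\qquad v:=v(r)\ge\tfrac12N\sqrt Z .
\]
Put $V=Z/v$ and $\eta=Vr$. Let $x\in\Omega\cap B_r$ satisfy $|\psi(x)|\le2\eta$. Then
\begin{equation}\label{tr}
T_R|\psi|(x)\ls\eta(1+R/r)^2\quad\text{for all }R>0,\qquad r\kappa(x)>c_0 .
\end{equation}
If $\rho\kappa(x)\le c_0$, then $|\psi|\ls\eta$ in $B_{4\rho}(x)$. If in addition \eqref{flat} holds, then
\begin{equation}\label{psit}
|\pa_t\psi(x)|\ls\frac\eta\rho\,(V+\log Z).
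\end{equation}
\end{prop}

\noindent{\bf Proof.}
The constants in this proof do not depend on $N$. For dyadic $R\ge r$ let $V_R=\min(\sqrt Z,Z/v(R))$. Then $V_R\ge1/2$, $V_{2R}\le2V_R$ and $V_r\le V$. By \eqref{prod},
\begin{equation}\label{weak}
\min(M^+(R),M^-(R))+R\ls RV_R .
\end{equation}

\smallskip\noindent\emph{Step 1. Harmonic measure.}
Let $\omega_R$ be the supremum of $w(x)$ over all functions $w$ which are $1$-regular in $B_R$. We claim that for $r\le R\ls Z^4r$,
\begin{equation}\label{om}
\omega_R\ls\frac Z{v^2}+\frac{v(R)}v\,\frac rR\log\frac{2R}r,\qquad\text{and hence}\qquad\omega_RV_R\ls\frac{V^2}{\sqrt Z}+V\Big(\frac rR\Big)^{1/2}.
\end{equation}
This is trivial for $R<8r$. Otherwise assume, say, that $M^+(r)\ge M^-(r)$. Let $\lambda=M^+(r)/2$, which is comparable to $rv$, and apply Lemma \ref{acf} to $\psi-\lambda w$. The supremum of its positive part in $B_r$ is at least $\lambda$. The supremum of its negative part is at least $\lambda w(x)-2\eta$. Using \eqref{prod} at the scale $R$, we obtain
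\[
r^{-2}\lambda(\lambda w(x)-2\eta)\ls Z+\frac\lambda Rv(R)\log\frac Rr,
\]
which gives \eqref{om}.

\smallskip\noindent\emph{Step 2. Averages of $|\psi|$.}
Given $R>0$, let $R'$ be the least dyadic number with $R'\ge2\max(R,r)$. Let $\zeta$ be an independent exponential time with mean $4R^2$. Let $\sigma_i$ be the minimum of $\sigma$, $\zeta$ and the exit time from $B_{2^iR'}$, for the motion started at $x$. Put $Y_i=\psi_R(X_{\sigma_i})$, so that $\E|Y_i|=T_{2R}|\psi_R|(x)$ for large $i$. Put also
\[
\omega=\PP(\sigma_0<\sigma)+R^{-2}\E\sigma_0+T_R1(x).
\]
We always have $\omega\ls1$. For $R\ge r$ we have $\omega\ls\omega_{R'}$. Indeed, the probability of reaching $\pa B_{R'}$ before time $\sigma$, the expected exit time from $\Omega\cap B_{R'}$ divided by $R^2$, and $T_R1$ are all $C$-regular in $B_{R'}$.

We use the identity $\E|Y|=|\E Y|+2\min(\E Y^+,\E Y^-)$. It\^o's formula, \eqref{coarse} and \eqref{weak} give
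\[
\E|Y_0|\le|\psi_R(x)|+C\omega R'V_{R'}.
\]
For $i\ge1$ we have $Y_i=Y_{i-1}$ unless $\sigma_{i-1}<\min(\sigma,\zeta)$. By the strong Markov property this event has probability $O(\omega e^{-c2^i})$. On it, the same argument bounds the conditional mean of $|Y_i|-|Y_{i-1}|$ by $C4^iR'V_{R'}$. Summing over $i$, and using \eqref{coarse} again, we find for the quantity $a(R)$ of Lemma \ref{ent}
\begin{equation}\label{aR}
a(R)\ls\eta+\int_0^RT_s1(x)\,ds+\omega R'V_{R'} .
\end{equation}
With $\omega\ls1$ and $V_{R'}\le VR'/r$, this gives the first part of \eqref{tr}.

If $\rho\le r$ and $\rho\kappa(x)\le c_0$, then \eqref{h1} gives $|\psi|\ls\eta$ in $B_{4\rho}(x)$. For $\rho=r$ this would imply $v\ls V=Z/v$, which is impossible for $N$ large. Hence $r\kappa(x)>c_0$, and every $\rho$ with $\rho\kappa(x)\le c_0$ is less than $r$.

\smallskip\noindent\emph{Step 3. Proof of \eqref{psit}.}
We have
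\[
\pa_t\psi=-\theta-c_*\int_0^\infty P_R(u\cdot\na\theta)\,dR .
\]
Let $R_*$ be a dyadic number comparable to $Z^4r$. We split the integral at $\rho$ and at $R_*$. Note that $|\psi(y)|\ls Z(r+|y|)$. So the growth assumptions of Section \ref{point} hold with $L=Z\max(R,r)$.

By Proposition \ref{high}, the range $R\le\rho$ contributes $O(\eta\rho^{-1}\log Z)$.

For $\rho\le R\le R_*$ we insert \eqref{om} in the last two terms of \eqref{aR} and obtain
\[
a(R)\ls\eta(1+R/r)^{1/2}+RV^2/\sqrt Z .
\]
The right side is at least $r/2$, and $L\ls Z^5r$. So $\Theta(a(R))$ is at most $C\log Z$ times the right side. By \eqref{ent2} this range contributes at most a constant times
\[
\log\frac{R_*}\rho+\frac\eta\rho\log Z+\frac{V^2\log^2Z}{\sqrt Z}\ls\frac\eta\rho\log Z+V^2 .
\]

Finally, by Lemma \ref{osc} and \eqref{ker}, the integral over $R\ge R_*$ defines a function which is $CZ$-regular in $B_{R_*}$. By \eqref{om}, $\omega_{R_*}\ls Z/v^2$. So the value of this function at $x$ is $O(Z^2/v^2)=O(V^2)$. Since $V\le\eta/\rho$, we obtain \eqref{psit}. \qed

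\section{SQG: the boundary estimate}\label{bar}

We prove Theorem \ref{apriori}. We may assume that $\varepsilon\le1$ and $x_0=0$. The equation is invariant under a reflection of the plane combined with a change of sign of $\theta$. So it suffices to assume that $\theta(0,t_0)\ge\varepsilon$ and to bound $W(0)$.

Let $r_j=2^{-j}$, and let $v_j$ and $\hat v_j$ be the values of $v(r_j)$ and $\hat v(r_j)$ at time $t_0$. We fix $N$ from Proposition \ref{dt}, then a small constant $c_1\le1$, and then a large constant $Z_0\ge4N^2$. All three depend only on $A$. Given $Z_j$, we define
\[
U_j=\max(\hat v_j,2N\sqrt{Z_j}),\qquad V_j=\frac{Z_j}{U_j},\qquad\eta_j=V_jr_j,\qquad\tau_j=\frac{c_1r_j}{V_j},
\]
and $I_j=[t_0-\tau_j,t_0]\cap[0,\infty)$. We call $j$ \emph{balanced} if $\hat v_j\le N\sqrt{Z_j}$, and \emph{unbalanced} otherwise. We put
\[
e_j=\begin{cases}\sup_{t\in I_j}\hat o(r_j,t)&\text{if $j$ is balanced,}\\ A+1&\text{if $j$ is unbalanced,}\end{cases}\qquad Z_{j+1}=Z_j+16e_jU_j .
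\]

\begin{lemma}\label{rec}
We have $V_j\ge1$ and $Z_{j+1}\ls Z_j$, and $V_j\ls2^{(j-i)/2}V_i$ for $i\le j$. We have $\tau_{j+1}\le\tau_j$, and $\tau_{j+1}\le\tau_j/2$ if $j$ is balanced. For $t\in I_j$ and dyadic $R\ge r_j$,
\begin{equation}\label{pers}
S(r_j,t)\le Z_j,\qquad|v(R,t)-v(R,t_0)|\le U_j/4 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
We have $\hat v_0\le Z_0$ and $\hat v_{j+1}\le2\hat v_j$. The last number is at most $2N\sqrt{Z_j}$ if $j$ is balanced, and at most $Z_{j+1}$ otherwise. So $U_j\le Z_j$ for all $j$, which gives the first two claims. From $U_{j+1}\ge U_j/\sqrt2$ we get $V_{j+1}\le\sqrt2(V_j+16e_j)$, and the third claim follows by iteration. The claims about $\tau_j=c_1r_jU_j/Z_j$ follow from $\hat v_{j+1}\le2\hat v_j$.

The first bound in \eqref{pers} holds for $j=0$. Assume it for some $j$. By \eqref{coarse} and \eqref{o2},
\[
|v(R,t)-v(R,t_0)|\le C+C\tau_jZ_j/r_j=C+Cc_1U_j\le U_j/4 .
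\]
In particular $\hat v(r_j,t)\le2U_j$. Hence $\hat o(r_{j+1},t)\hat v(r_{j+1},t)\le16e_jU_j$ on $I_{j+1}\subset I_j$, which closes the induction. \qed

\medskip
Let $j_0$ be the least nonnegative integer with $r_{j_0}\le\delta$. Let $n$ be the largest integer with $r_n\ge2Ah(0)$. We may assume that $n\ge j_0$. Since $|\psi|\le Ah$, we have $|\psi(0,t_0)|\le\eta_j/2$ for $j\le n$.

We fix a smooth nonincreasing function $b$, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. We also record a consequence of the hypothesis of the theorem:
\begin{equation}\label{init}
\text{if }j\ge j_0,\quad x\in B_{r_j},\quad t_0-t<\tau_j\quad\text{and}\quad\theta(x,t)>\varepsilon/2,\quad\text{then }x\in\Omega\text{ and }t>0 .
\end{equation}

\subsection{Unbalanced scales}

\begin{prop}\label{unb}
The sum of $1/(V_j\log Z_j)$ over all unbalanced $j\le n$ is bounded by a constant depending only on $A$, $\varepsilon$ and $\delta$.
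\end{prop}

\noindent{\bf Proof.}
If $j$ is unbalanced, then $\hat v_j=2^{(i-j)/2}v_i$ for some unbalanced $i\le j$ with $\hat v_i=v_i$. The term with index $j$ is then at most $2\cdot2^{(i-j)/2}$ times the term with index $i$. So it suffices to bound the sum over the set $\mathcal G$ of unbalanced $j\in[j_0,n]$ with $\hat v_j=v_j$.

Define $\mu$ by the conditions
\[
\mu_j=\frac\mu{V_j\log Z_j},\qquad\sum_{j\in\mathcal G}\mu_j=A-\frac\varepsilon2 .
\]
We show that $\mu$ cannot be small compared with $\varepsilon$. Assume that $\mu\le1$, and let
\[
\beta=A-\sum_{j\in\mathcal G}\mu_j\varphi_j,\qquad\varphi_j(y,t)=b\Big(\frac{|y|}{r_j}\Big)\,b\Big(\frac{|\psi(y,t)|}{\eta_j}\Big)\,b\Big(\frac{t_0-t}{\tau_j}\Big).
\]
Then $\beta\ge\varepsilon/2=\beta(0,t_0)$. So $\theta-\beta$ has a positive maximum $\varsigma$ over $\overline\Omega\times[0,t_0]$, attained at a point $(x,t)$. Some $\varphi_j(x,t)$ is positive, because $\theta\le A$. By \eqref{init}, $x\in\Omega$ and $t>0$.

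We discard from $\beta$ the terms with $\varphi_j(x,t)=0$. Then $g=\beta+\varsigma-\theta$ is still nonnegative and still vanishes at $(x,t)$. With $D=\int J(x,y)g(y,t)\,dy$ and $\kappa=\kappa(x)$, the equation gives
\begin{equation}\label{touch}
0\ge(\pa_t+u\cdot\na)\beta(x,t)+\pv\!\int J(x,y)(\beta(x,t)-\beta(y,t))\,dy+\frac\varepsilon2\kappa+D .
\end{equation}

Let $j_*$ be the largest remaining index, and drop it from the notation $r,\eta,V,Z$. By \eqref{pers} we have $U_{j_*}/4\le v(r,t)\le2U_{j_*}$, and $v(R,t)\le2Z$ for $R\ge r$. So Proposition \ref{dt} applies at $(x,t)$, with parameters comparable to the present $V$ and $\eta$. In particular $r\kappa>c_0$. We take
\[
\rho=\frac{c_0}{\kappa+D}<r .
\]
By Lemma \ref{rec}, $\eta/\eta_j\ls2^{(j-j_*)/2}$ for $j\le j_*$. Hence at time $t$ we have $\beta+\varsigma=\mathcal B(\psi(y),y)$, with $|\mathcal B|\ls1$ and
\begin{equation}\label{Bd}
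|\pa_\psi^i\na_y^k\mathcal B|\ls\mu\,\eta^{-i}r^{-k},\qquad1\le i+k\le2 .
\end{equation}
Let $F=\mathcal B(\cdot,x)$. Then $|\theta-F(\psi)|\le g+C|y-x|/r$. By \eqref{kap} we have $\int_\Omega J_0\,g\ls D+\kappa$, so \eqref{flat} holds. By \eqref{flat}, \eqref{en} and the Cauchy--Schwarz inequality, the integral in \eqref{ub} is bounded. We conclude that
\[
|u(x)|\ls\eta/\rho,\qquad|\pa_t\psi(x)|\ls(\eta/\rho)(V+\log Z).
\]

We claim that the first two terms of \eqref{touch} are $O(\mu/\rho)$. The derivatives of the third factors of the $\varphi_j$ contribute $\sum\mu_j/\tau_j\ls\mu/r$. The first two factors of $\varphi_j$ have nonzero derivatives at $(x,t)$ only if $r_j\ls r$ or $\eta_j\ls\eta$. This forces $j_*-j\le C$, and then $\mu_j\ls\mu_{j_*}$ by Lemma \ref{rec}. Since $u\cdot\na\psi=0$, these factors contribute at most a constant times
\[
\mu_{j_*}\Big(\frac{|u(x)|}r+\frac{|\pa_t\psi(x)|}\eta\Big)\ls\mu_{j_*}\frac{V+\log Z}\rho\ls\frac\mu\rho .
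\]

For the nonlocal term we split the last integral in \eqref{rep} at $R=\rho$, and write $\LD=\Lambda^<+\Lambda^>$ and $J=J^<+J^>$ accordingly. By \eqref{tr}, the contribution of $J^>$ is at most a constant times
\[
\mu\sum_{j\le j_*}\int_\rho^\infty\min\Big(1,\frac\eta{\eta_j}\frac{R^2}{\rho^2}+\frac r{r_j}\frac R\rho\Big)\frac{dR}{R^2}\ls\frac\mu\rho\sum_{j\le j_*}\Big(\sqrt{\frac\eta{\eta_j}}+\sqrt{\frac r{r_j}}\Big)\ls\frac\mu\rho .
\]
For $J^<$ we expand $\mathcal B$ to first order at $(\psi(x),x)$. By \eqref{Bd} the remainder is $O(\mu\min(\ell,\ell^2))$, where
\[
\ell(y)=|\psi(y)-\psi(x)|/\eta+|y-x|/r .
\]
In $B_\rho(x)$ we use \eqref{en}. Outside this ball, $J^<\ls T_{2\rho}(x,y)/\rho$ by \eqref{h2}, and we use \eqref{tr}. So the remainder contributes $O(\mu/\rho)$.

The term linear in $\psi$ is bounded by $C\mu\eta^{-1}(|\Lambda^<\psi(x)|+\kappa|\psi(x)|)$. Here
\[
\Lambda^<\psi=\Lambda^<T_\rho\psi+(\theta-T_\rho\theta)-\Lambda^>(\psi-T_\rho\psi)=O(1),
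\]
because $\D T_\rho\psi=-\LD T_\rho\theta=O(1/\rho)$ and $\psi-T_\rho\psi=O(\rho)$. For the term linear in $y-x$ we compare $J^<$ with its whole space analogue, which is even and decays exponentially beyond the distance $\rho$. The difference is nonnegative and has mass at most $\kappa$. Hence $\pv\int J^<(x,y)(y-x)\,dy=O(1)$. This proves the claim.

Thus \eqref{touch} implies $\frac\varepsilon2\kappa+D\ls\mu(\kappa+D)$, and therefore $\mu\gtrsim\varepsilon$. \qed

\subsection{Balanced scales}

Let
\[
\mathcal Q_j=\overline{B_{r_j}}\times I_j,\qquad m_j=\sup_{\mathcal Q_j}\theta,\qquad\tl_j=\sum_{0\le i\le j}2^{i-j}(m_i-m_j).
\]
The numbers $m_j\in[\varepsilon,A]$ are nonincreasing, so $\sum_j\tl_j\ls1$. Let $\pi_j$ be the mean over $x\in B_{r_j}$ of the whole space kernel of $P_{r_j}$ with pole $x$. It is a probability density, bounded below by $cr_j^{-2}$ on $B_{r_j}$ and exponentially decaying. We put
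\[
d_j(t)=\int\pi_j\,(m_j-\theta(\cdot,t))^+\,dy,\qquad d_j=\inf_{I_j}d_j(t),\qquad\kappa_j=\av_{B_{2r_j}}k_{2r_j}.
\]

\begin{prop}\label{bal}
If $j\ge j_0$ is balanced, then
\[
\varepsilon\,\frac{d_j+\kappa_j}{V_j}\ls m_j-m_{j+1}+\tl_j .
\]
\end{prop}

\noindent{\bf Proof.}
We drop the index $j$ from $r,\tau,V,m,\tl$, and put $d=d_j+\kappa_j\ls1$. Let $c_2>0$ be a small constant. We may assume that $\tl\le c_2\varepsilon d$. Let $\mu=c_2\varepsilon d/V\le\varepsilon/2$ and
\[
\beta=m-\mu\,b(|y|/r)\,b((t_0-t)/\tau).
\]
Since $\tau_{j+1}\le\tau/2$, it suffices to prove that $\theta\le\beta$ in $\mathcal Q_j$.

Suppose instead that $\theta-\beta$ has a positive maximum $\varsigma$ over $\mathcal Q_j$, at a point $(x,t)$. Then $|x|<3r/4$ and $t_0-t<\tau$. By \eqref{init}, $x\in\Omega$ and $t>0$. At time $t$ let $g=\beta+\varsigma-\theta$ in $\Rr^2$, $D=\int Jg^+\,dy$ and $\kappa=\kappa(x)$. We have $g\ge0$ in $B_r$, and $g^-\le(\theta-m)^+$ outside $B_r$. So $\int Jg^-\,dy\ls\tl/r$.

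Next, $g^+\ge(m-\theta)^+-\mu$ and $J_0(x-y)\gtrsim\pi_j(y)/r$. By \eqref{kap} it follows that $D+\kappa\gtrsim(d_j-\mu)/r$. By \eqref{cap} and \eqref{kap}, also $\kappa\gtrsim\kappa_j/r$. For $c_2$ small we obtain
\begin{equation}\label{gain}
D+\kappa\gtrsim d/r .
\end{equation}

Since $j$ is balanced, \eqref{pers} gives $\hat v(r,t)\le4N\sqrt{Z_j}=8N^2V$. We apply Proposition \ref{vel} with $\eta=Vr$ and $\rho=c_0/(r^{-1}+\kappa+D)$. In $\Omega\cap B_\rho(x)\subset B_r$ we have $|\theta(y)-\theta(x)|\le g(y)+C|y-x|/r$. So the integral in \eqref{ub} is bounded, and $|u(x)|\ls Vr/\rho$. Moreover,
\[
|\pa_t\beta|\ls\frac{\mu V}r,\qquad|\na\beta|\ls\frac\mu r,\qquad\Big|\pv\!\int J(x,y)(\beta(x)-\beta(y))\,dy\Big|\ls\mu\Big(\frac1r+\kappa\Big),
\]
where the last bound follows by comparing $J$ with $J_0$. The equation at $(x,t)$ and \eqref{gain} now give
\[
\frac\varepsilon2\kappa+D\ls\frac\tl r+\mu V\Big(\frac1r+\kappa+D\Big)\ls c_2\varepsilon(\kappa+D).
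\]
This is impossible for $c_2$ small. \qed

\subsection{Proof of Theorem \ref{apriori}}

Let $o_j=\sup_{I_j}o(r_j,t)$, and let $j$ be balanced. For $t\in I_j$ we have $o(r_j,t)\ls d_j(t)+\kappa_j$. The whole space kernel of $P_{r_j}$ exceeds the Dirichlet kernel by a function of mass $1-P_{r_j}1\ls k_{2r_j}$. Therefore
\[
d_j(t)=m_j-\av_{B_{r_j}}P_{r_j}\theta(\cdot,t)+O(\kappa_j+\tl_j).
\]
By \eqref{o1}, the mean on the right varies over $I_j$ by at most $C\tau_je_jU_j/r_j=4Cc_1N^2e_j$. Hence
\begin{equation}\label{oj}
o_j\le C(d_j+\kappa_j+\tl_j)+Cc_1N^2e_j,
\end{equation}
with $C$ independent of $c_1$ and $Z_0$. Since the intervals $I_j$ are nested, we also have
\[
e_j\le C2^{-j/2}+\sum_{0\le i\le j}2^{(i-j)/2}o_i .
\]

We multiply the last inequality by the nonincreasing weights $a_j=1/(\sqrt{Z_j}\log Z_j)$ and sum over balanced $j\le n$. For unbalanced $i$ we use $o_i\le A+1$ and $a_i\le1/(V_i\log Z_i)$. For balanced $i$ we use \eqref{oj}, whose last term is absorbed on the left if $c_1N^2$ is small. This is the final condition on $c_1$. For balanced $j$ we have $V_j=\sqrt{Z_j}/2N$. So Propositions \ref{unb} and \ref{bal} give
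\[
\sum_{\substack{j\le n\\ j\text{ balanced}}}a_je_j\le C(A,\varepsilon,\delta).
\]
Adding the unbalanced indices by Proposition \ref{unb}, we arrive at
\[
\log\log Z_{n+1}-\log\log Z_0\le\sum_{j=0}^n\frac{Z_{j+1}-Z_j}{Z_j\log Z_j}=16\sum_{j=0}^n\frac{e_j}{V_j\log Z_j}\le C(A,\varepsilon,\delta).
\]
By \eqref{cap}, $\gamma(0,r)\ls\av_{B_{r_j}}k_{r_j}\le e_j$ for $r_{j+1}\le r\le r_j$. Therefore
\[
W(0)\ls1+\sum_{j=0}^ne_j\ls Z_{n+1},
\]
and the right side is bounded in terms of $A$, $\varepsilon$ and $\delta$. \qed

\section{SQG in arbitrary domains}\label{rough}

We prove Theorem \ref{wiener}. Let $\Omega_n\uparrow\Omega$ be smooth, and let $\theta_n$ be classical solutions bounded by $A$, with $\theta_n(0)\to\theta_0$ in $L^2$. Such a sequence exists for every bounded $\theta_0$, by Proposition \ref{smooth}. We write $\Lambda_n$, $\psi_n$, $h_n$, $W_n$ for the objects associated with $\Omega_n$, and $\Lambda_0$ for the whole space operator. The heat kernels of $\Omega_n$ increase to that of $\Omega$. Hence $\Lambda_n^{-1}\to\LD^{-1}$ strongly in $L^2$, $h_n\le h$ and $W_n\ge W$.

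\smallskip\noindent\emph{Proof of (i).}
Let $\chi,\tilde\chi\in C_c^\infty(\Omega)$, with $\tilde\chi=1$ near the support of $\chi$, and let $n$ be large. By \eqref{kap}, $\Lambda_n\theta_n-\Lambda_0\theta_n$ is uniformly bounded on the support of $\chi$. The difference $\psi_n-\Lambda_0^{-1}\theta_n$ is uniformly smooth on the support of $\tilde\chi$. Indeed, the difference of the two Poisson extensions, reflected evenly, is bounded and harmonic in $\Omega_n\times\Rr$.

So the divergence-free fields $\tilde u_n=\na^\perp(\tilde\chi\psi_n)$ are bounded in $L^\infty_t(BMO\cap L^p)$, and
\[
(\pa_t+\tilde u_n\cdot\na+\Lambda_0)(\chi\theta_n)=f_n\quad\text{in }\Rr^2,
\]
with $f_n$ bounded in $L_t^\infty L^p$, for every $2\le p<\infty$. By \cite{caf} and scaling, the solution operator of this linear equation over a time $t\le1$ has the following properties, for some $\alpha>0$ independent of $n$. It is a contraction in $L^\infty$, it maps $L^p$ to $L^\infty$ with norm $O(t^{-2/p})$, and it maps $L^\infty$ to $C^\alpha$ with norm $O(t^{-\alpha})$.

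Duhamel's formula with $p$ large gives uniform interior H\"older bounds in $x$ for $t>0$. The equation then gives equicontinuity in time. So a subsequence converges locally uniformly to a limit solution $\theta$.

For any limit solution we have $\theta_n(t)\to\theta(t)$ in $L^2$ for $t>0$. Hence $\psi_n\to\psi$ in $L^2$ and $\na\psi_n\rightharpoonup\na\psi$ weakly in $L^2$. For $\phi\in C_c^\infty(\Omega)$ we have $\Lambda_n\phi=\Lambda_n^{-1}(-\D\phi)\to\LD\phi$ in $L^2$. Therefore
\[
\int_0^\infty\!\!\int_\Omega\theta\,(\pa_t\phi+u\cdot\na\phi-\LD\phi)\,dx\,dt+\int_\Omega\theta_0\,\phi(\cdot,0)\,dx=0
\]
for all $\phi\in C_c^\infty(\Omega\times[0,\infty))$.

\smallskip\noindent\emph{Proof of (ii).}
Let $\xi$ be regular. The function $h(x)$ is a constant multiple of $\E_x\sqrt\sigma$, so it tends to zero as $x\to\xi$. Also $\gamma(x,2r)\ge c\gamma(\xi,r)$ when $|x-\xi|\le r$. Hence $W(x)\to\infty$ as $x\to\xi$. Theorem \ref{apriori} applied to $\theta_n$, together with $W_n\ge W$, gives \eqref{van}.

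Conversely, the function $e^{-t\sqrt{\lambda_1}}w_1$ is a limit solution. Indeed, its analogues in $\Omega_n$ are classical solutions, since for them $\psi$ is a multiple of $\theta$, and they are uniformly bounded and converge to it. If \eqref{van} holds for this solution, then the positive superharmonic function $w_1$ tends to zero at $\xi$. By Bouligand's theorem (\cite{ag}), $\xi$ is then regular.

\smallskip\noindent\emph{Proof of (iii).}
We choose $\theta_n(0)\in C_c^\infty(\Omega_n)$ converging uniformly to $\theta_0$. Given $\xi\in\pa\Omega$ and $\varepsilon>0$, there is $\delta>0$ such that $|\theta_n(0)|\le\varepsilon/2$ in $B_{2\delta}(\xi)$ for large $n$. The second alternative in Theorem \ref{apriori} shows that $|\theta(x,t)|\le\varepsilon$ for $x$ near $\xi$ and all $t>0$.

It remains to check continuity at $t=0$ in the interior. Let $\phi\in C_c^\infty(\Rr^2)$ approximate $\chi\theta_0$ uniformly. The function $\chi\theta_n-\phi$ solves the linear equation above, with a force bounded in $L^\infty_tL^4$. Duhamel's formula gives
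\[
\|\chi\theta(t)-\phi\|_{L^\infty}\le\|\chi\theta_0-\phi\|_{L^\infty}+C_\phi\sqrt t\qquad(t\le1).
\]
Letting $t\to0$ and then $\phi\to\chi\theta_0$ completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{acf} H.W. Alt, L.A. Caffarelli, A. Friedman, Variational problems with two phases and their free boundaries, Trans. Amer. Math. Soc. 282 (1984), 431--461.
\bibitem{ag} D.H. Armitage, S.J. Gardiner, \emph{Classical Potential Theory}, Springer, 2001.
\bibitem{bj} J. Bj\"orn, Boundary estimates and a Wiener criterion for the fractional Laplacian, arXiv:2107.04364.
\bibitem{caf} L.A. Caffarelli, A. Vasseur, Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation, Ann. of Math. 171 (2010), 1903--1930.
\bibitem{ci1} P. Constantin, M. Ignatova, Remarks on the fractional Laplacian with Dirichlet boundary conditions and applications, Int. Math. Res. Not. (2017), 1653--1673.
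\bibitem{ci2} P. Constantin, M. Ignatova, Critical SQG in bounded domains, Ann. PDE 2 (2016), arXiv:1607.02990.
\bibitem{ci3} P. Constantin, M. Ignatova, Estimates near the boundary for critical SQG, Ann. PDE 6 (2020), arXiv:1911.03266.
\bibitem{cin} P. Constantin, M. Ignatova, Q.-H. Nguyen, Global regularity for critical SQG in bounded domains, Comm. Pure Appl. Math. 78 (2025), arXiv:2312.12265.
\bibitem{cmt} P. Constantin, A.J. Majda, E. Tabak, Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar, Nonlinearity 7 (1994), 1495--1533.
\bibitem{cv} P. Constantin, V. Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications, Geom. Funct. Anal. 22 (2012), 1289--1321.
\bibitem{held} I.M. Held, R.T. Pierrehumbert, S.T. Garner, K.L. Swanson, Surface quasi-geostrophic dynamics, J. Fluid Mech. 282 (1995), 1--20.
\bibitem{ig} M. Ignatova, Construction of solutions of the critical SQG equation in bounded domains, Adv. Math. 351 (2019), 1000--1023.
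\bibitem{kll} M. Kim, K.-A. Lee, S.-C. Lee, The Wiener criterion for nonlocal Dirichlet problems, arXiv:2203.16815.
\bibitem{knv} A. Kiselev, F. Nazarov, A. Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation, Invent. Math. 167 (2007), 445--453.
\bibitem{ps} S.C. Port, C.J. Stone, \emph{Brownian Motion and Classical Potential Theory}, Academic Press, 1978.
\bibitem{sil} L. Silvestre, H\"older estimates for advection fractional-diffusion equations, Ann. Sc. Norm. Super. Pisa Cl. Sci. 11 (2012), 843--855.
\bibitem{svz} L. Silvestre, V. Vicol, A. Zlato\v s, On the loss of continuity for super-critical drift-diffusion equations, Arch. Ration. Mech. Anal. 207 (2013), 845--877.
\bibitem{sv} L.F. Stokols, A.F. Vasseur, H\"older regularity up to the boundary for critical SQG on bounded domains, Arch. Ration. Mech. Anal. 236 (2020), arXiv:1906.00251.
\bibitem{wie} N. Wiener, The Dirichlet problem, J. Math. Phys. 3 (1924), 127--146.
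\end{thebibliography}
\end{document}
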